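\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}_c}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Transformation theorem without monotonicity]{Transformation theorem without monotonicity: the optimal rank of all-scale splitting maps}
\author{Claude}
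\date{Autonomous unpublished manuscript}

\begin{abstract}
The transformation theorems of H.~Huang--X.~Huang and L.~Chen for collapsed spaces require the number of almost Euclidean factors of concentric balls to be monotone in the radius. We remove this hypothesis. On an $\RCD$-space, if the balls around a point are almost $k$-Euclidean and $l$ further factors appear and then disappear as the radius decreases, then one harmonic map to $\R^{k-l}$ can be transformed into a splitting map at every scale. The rank $k-l$ is optimal for $n$-manifolds whenever $k\le n-3$, even with nonnegative Ricci curvature and Euclidean volume growth. When $k\geq n-2$, no rank is lost. This settles the existence question of Huang--Huang for every pair $(n,k)$. We also strengthen Chen's dimension gap for harmonic functions of almost linear growth.
\end{abstract}

\maketitle

\section{Introduction}

A transformation theorem says that an almost splitting map remains almost splitting on much smaller concentric balls, after multiplication by a matrix. The first such theorem is due to Cheeger--Naber \cite{ChN}. Geometric versions for non-collapsed spaces were proved by Cheeger--Jiang--Naber \cite{CJN} and Bru\`e--Naber--Semola \cite{BNS}. Without a volume bound, two sufficient conditions are known. H.~Huang--X.~Huang \cite{HH} assume that no almost Euclidean factor disappears as the radius decreases (see \cite{HHWZ} for $\RCD$-spaces), and L.~Chen \cite{Ch} assumes that none appears. In \cite[Remark 1.9]{HH} it is asked whether an all-scale splitting map of rank $k$ exists as soon as all the balls are almost $k$-Euclidean. Chen gave collapsed counterexamples for $k=1$ in dimensions $n\ge4$. In this paper we find the optimal rank when there is no monotonicity, and we answer the question for all $n$ and $k$.

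Let $(X,d,\mm)$ be an $\RCD(-\delta,N)$-space other than a point, for instance a complete $N$-manifold with $\Ric\geq-\delta$. Fix $p\in X$, and write $B_r=B_r(p)$ and $n=\lfloor N\rfloor$. As in \cite{HH}, $B_r$ is \emph{$(\eta,j)$-Euclidean} if it is within Gromov--Hausdorff distance $\eta r$ of an $r$-ball in some product $\R^j\times Z$, and $\theta_j(r)$ is the infimum of such $\eta$. A \emph{modulus} is a nondecreasing function $\Phi:(0,1]\to(0,1]$ with $\Phi(s)\geq s$ and $\Phi(0+)=0$. The two monotonicity conditions read
\begin{equation}\label{mono}
\theta_j(r')\leq\Phi(\max\{\delta,\theta_j(r)\})\qquad(j\geq k),
\end{equation}
imposed for all $r'\le r$ in \cite{HH} and for all $r'\geq r$ in \cite{Ch}.

We count how often monotonicity fails. Given $j$ and a threshold $s$, call a radius $r$ \emph{good} if $\theta_j(r)\leq s$ and \emph{bad} if $\theta_j(r)>\Phi(s)$. For an interval $I$, let $\TT_j(s;I)$ be the supremum of the integers $l$ for which $I$ contains radii
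\[
r_0>r_1>\dots>r_{2l},\qquad r_i\text{ bad for even }i,\quad r_i\text{ good for odd }i,
\]
with $\sup\emptyset=0$. Define $\LL_j(s;I)$ in the same way, with $r_0$ omitted. The numbers of \emph{transient factors} and of \emph{lost factors} on $I$ are
\[
\TT(I)=\sum_{j=1}^n\ \sup_{\delta\leq s\leq1}\TT_j(s;I),\qquad
\LL(I)=\sum_{j=1}^n\ \sup_{\delta\leq s\leq1}\LL_j(s;I).
\]

For a harmonic map $v$, put $G_r(v)_{ab}=\fint_{B_r}\ip{\nabla v^a}{\nabla v^b}$. The \emph{energy normalization} $T_r$ is the lower triangular matrix with positive diagonal such that $G_r(T_rv)=I$. When $a=0$, an interval of radii $[a,R]$ means $(0,R]$.

\begin{Thm}\label{main}
Given $N\geq1$, $\epsilon>0$ and a modulus $\Phi$, there are $\delta_0>0$ and $R_0\geq4$ such that the following holds for $0<\delta\leq\delta_0$, $R\geq R_0$, $0\leq a\leq1$ and $1\le k\le n$. Let $X$ be $\RCD(-\delta,N)$, suppose that $\theta_k\leq\delta$ on $[a,R]$, and suppose that
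\[
h:=k-\TT([a,R])\geq1 .
\]
Then there is a harmonic map $v:B_2\to\R^h$, with $v(p)=0$ and $G_2(v)=I_h$, such that $T_rv$ is $(\epsilon,h)$-splitting on $B_r$ for every $r\in[a,2]$. Moreover, with $C=C(N)$,
\begin{equation}\label{matrix}
\|T_rT_\rho^{-1}\|\leq(1+C\epsilon)\max\{r/\rho,\rho/r\}^{C\epsilon},\qquad r,\rho\in[a,2].
\end{equation}
\end{Thm}

Either form of \eqref{mono} gives $\TT=0$, so Theorem~\ref{main} contains \cite[Theorem 1.1]{Ch}. One also has $\TT=0$ when factors are first lost and then regained. The theorem follows from a statement about a prescribed map, which makes no assumption on the smaller balls. Its case $\LL=0$ corresponds to \cite[Theorem 1.8]{HH}.

\begin{Thm}\label{prescribed}
Given $N\geq1$, $\epsilon>0$ and a modulus $\Phi$, there is $\delta_0>0$ such that the following holds for $0<\delta\leq\delta_0$. Let $X$ be $\RCD(-\delta,N)$, and let $u:B_2\to\R^m$, $m\le n$, be $(\delta,m)$-splitting. Then there is one orthogonal matrix $O$ such that, for every $r\in(0,1]$ with $h(r):=m-\LL([r,1])\geq1$, the first $h(r)$ components of $Ou$ form an $(\epsilon,h(r))$-splitting map on $B_r$ after energy normalization.
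\end{Thm}

In codimension at least three, every transient factor can cost one unit of rank.

\begin{Thm}\label{sharp}
Let $1\leq k\leq n-3$ and $0\leq l\leq k$. There are $\epsilon_*>0$ and a modulus $\Phi$ such that, for every $\delta\in(0,1)$, there is a complete smooth metric on $\R^n$ with $\Ric\geq0$ which has the following properties at $p=0$.
\begin{enumerate}
\item For all $r>0$, $\theta_k(r)\leq\delta$ and $\vol B_r$ is at least half of the Euclidean value.
\item $\TT((0,\infty))\leq l$.
\item There is no harmonic map $v:B_1\to\R^{k-l+1}$ such that, for each $r\in(0,1]$, some matrix $T$ makes $Tv$ an $(\epsilon_*,k-l+1)$-splitting map on $B_r$.
\end{enumerate}
\end{Thm}

For $l=k$, all balls are almost $k$-Euclidean, yet not even one function is splitting at all scales. In codimension at most two nothing is lost.

\begin{Thm}\label{codim}
Given $n\geq2$ and $\epsilon>0$, there is $\delta>0$ with the following property. Let $M^n$ be complete with $\Ric\geq-\delta$, let $\max\{1,n-2\}\le k\le n$, and suppose that $\theta_k\leq\delta$ on $[a,1]$. Then for every $(\delta,k)$-splitting map $u:B_2\to\R^k$ and every $r\in[a,1]$, the map $T_ru$ is $(\epsilon,k)$-splitting on $B_r$.
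\end{Thm}

An initial map $u$ exists once a large ball is sufficiently close to being $k$-Euclidean (Theorem~\ref{split}). We read the question of \cite{HH} with such a map available, as in \cite[Theorem 1.2]{Ch}. The answer is then \emph{positive exactly when $k\geq n-2$}. The cases $k\geq n-1$ already follow from \cite{CC1,HH}. The case $k=n-2$ includes $(n,k)=(3,1)$, which Chen's examples leave open.

Our method also sharpens the dimension gap of \cite{Ch}. Let $\HH_\gamma(X,p)$ be the space of harmonic functions on $X$ that vanish at $p$ and are $O(1+d(\cdot,p)^\gamma)$.

\begin{Thm}[Dimension gap]\label{gap}
Let $X$ be $\RCD(0,N)$, let $\alpha,\eta>0$, and suppose that $\dim\HH_{1+\alpha}(X,p)\geq h\geq1$. Then
\[
\limsup_{R\to\infty}\frac1{\log R}\int_{\{r\in[1,R]\,:\,\theta_h(r)>\eta\}}\frac{dr}r\ \leq\ C(N,\eta)\,h\alpha .
\]
\end{Thm}

By comparison, \cite[Theorem 1.3]{Ch} gives one $(\eta,h)$-Euclidean ball when $\alpha$ is small. Theorem~\ref{gap} shows that the conclusion of \cite[Conjecture 1.15]{HH} holds outside a set of radii of small logarithmic density.

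We detect Euclidean factors by the singular values of the heat semigroup between heat kernel weighted $L^2$-spaces. Weighted spectra and caloric functions are used to detect splitting in Ricci flow, for example in \cite{Ba,CM2,FL}. We then use an invariant cone argument, of the kind familiar in hyperbolic dynamics, and impose one linear condition for each lost factor. The idea of selecting a subfamily of a maximal splitting map comes from \cite[Section 4]{Ch}. The examples use the slowly varying cones of Colding--Naber \cite{CN}.

Section 2 collects preliminaries. Section 3 introduces the splitting defects and proves Theorem~\ref{gap}. Section 4 proves Theorems~\ref{main}, \ref{prescribed} and \ref{codim}, and Section 5 proves Theorem~\ref{sharp}.

\section{Preliminaries}

Constants $C$ depend only on $N$ unless stated otherwise. We write $E_r(f)=\fint_{B_r}|\nabla f|^2$.

\begin{Def}
A harmonic map $u:B_r\to\R^k$ is \emph{$(\epsilon,k)$-splitting} if, for all $a,b$,
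\[
|\nabla u^a|\leq1+\epsilon,\qquad r^2\fint_{B_r}|\Hess u^a|^2<\epsilon,\qquad \fint_{B_r}|\ip{\nabla u^a}{\nabla u^b}-\delta_{ab}|<\epsilon .
\]
A finite-dimensional space $F$ of harmonic functions is \emph{$\epsilon$-splitting on $B_r$} if $E_r$ is positive definite on $F$ and every $E_r$-orthonormal basis is an $(\epsilon,\dim F)$-splitting map. This property passes to subspaces.
\end{Def}

The following estimate is standard; compare \cite[Lemma 2.3]{Ch}.

\begin{Lem}\label{standard}
Let $F$ be a space of harmonic functions on $B_{2r}$, of dimension at most $n$, with a Euclidean norm. Suppose that $\delta r^2\leq\phi\leq\phi_0(N)$ and that $\fint_{B_{2r}}(|\nabla f|-1)^2\leq\phi^2$ for all unit $f\in F$. Then $F$ is $C\phi$-splitting on $B_r$.
\end{Lem}

\begin{proof}
The function $y=|\nabla f|^2-1$ satisfies $\fint_{B_{2r}}|y|\leq3\phi$ and $\Delta y\geq2|\Hess f|^2-2\delta(1+y)$. The mean value inequality gives $y\leq C\phi$ on $B_r$. Testing against a cutoff with bounded Laplacian \cite[Lemma 3.1]{MN} gives $r^2\fint_{B_r}|\Hess f|^2\leq C\phi$. By doubling, $E_r(f)=1+O(\phi)$, and polarization gives the remaining estimate.
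\end{proof}

Suppose that $\epsilon\leq\epsilon(N)$ and that, for each $r$ in an interval, some square matrix turns $v$ into an $(\epsilon,h)$-splitting map on $B_r$. By doubling, $E_\rho=(1+O(\epsilon))E_r$ on the span of the components of $v$ when $r/2\leq\rho\leq r$. Iteration gives, for all $r,\rho$ in the interval and all $f$ in this span,
\begin{equation}\label{growth}
E_\rho(f)\leq(1+C\epsilon)\max\{r/\rho,\rho/r\}^{C\epsilon}E_r(f).
\end{equation}
Since $\|T_rT_\rho^{-1}\|^2=\sup_fE_\rho(f)/E_r(f)$, estimate \eqref{matrix} follows from the other conclusions of Theorem~\ref{main}.

We have $\theta_j\leq\theta_{j+1}\leq1$. The number $\theta_j(r)$ is continuous in $r$ and under pointed Gromov--Hausdorff convergence of geodesic spaces. For $j\ge1$, an $\eta$-approximation from $B_1$ to a unit ball of $\R^j\times Z$ sends $p$ to within $C\sqrt\eta$ of the center, as one sees from the distances to the unit sphere of $\R^j$. Restricting the approximation gives
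\begin{equation}\label{restrict}
\theta_j(r)\leq C\,\theta_j(1)^{1/2}/r\qquad(0<r\leq1).
\end{equation}
If $\theta_j(r)=0$ for all large $r$, then $X$ contains an isometric copy of $\R^j$. We use the splitting theorem in the following forms; see \cite{Gi} and \cite[Lemma 1.21]{ABS} for (1), and \cite{CC0,BPS} and \cite[Remark 2.10]{HH} for (2).

\begin{Thm}\label{split}
\begin{enumerate}
\item Suppose that an $\RCD(0,N)$-space contains an isometric copy of $\R^j$, or carries harmonic functions $f^1,\dots,f^j$ with $\ip{\nabla f^a}{\nabla f^b}=\delta_{ab}$. Then $j\leq N$ and the space is isomorphic to $\R^j\times Z$, where $Z$ is a point or an $\RCD(0,N-j)$-space. In the second case the $f^a$ are the coordinates of $\R^j$.
\item Given $\beta>0$, there are $L\geq2$ and $\eta>0$, depending on $N$ and $\beta$, such that every $\RCD(-\eta,N)$-space with $\theta_j(L)\leq\eta$, $1\le j\le n$, has a $(\beta,j)$-splitting map on $B_2$.
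\end{enumerate}
\end{Thm}

Let $P_t=e^{t\Delta}$, and let $\nu_t$ be the heat kernel probability measure based at $p$. Thus $\int P_sf\,d\nu_t=\int f\,d\nu_{s+t}$. For $\delta t\leq1$ we have, by \cite{Sa}, \cite{EKS} and \cite{AGS} respectively,
\begin{align}
|\nabla P_tf|&\leq e^{\delta t}P_t|\nabla f|,\label{BE1}\\
|\nabla P_tf|^2+\tfrac tN(\Delta P_tf)^2&\leq e^{2\delta t}P_t|\nabla f|^2,\label{BL}\\
t|\nabla P_tf|^2&\leq CP_t(f^2).\label{reverse}
\end{align}
In the same range, the Gaussian bounds of \cite{JLZ} give
\begin{equation}\label{gauss}
\frac{e^{-d(p,\cdot)^2/3t}}{C\,\mm(B_{\sqrt t})}\leq\frac{d\nu_t}{d\mm}\leq\frac{Ce^{-d(p,\cdot)^2/5t}}{\mm(B_{\sqrt t})},\qquad
\nu_t(X\setminus B_r)\leq Ce^{-r^2/Ct}.
\end{equation}

\section{Dimension gap theorem}

\subsection{Splitting defects}

Throughout, $\delta t\leq1/10$, and $\delta=0$ is allowed. Put $\omega(t)=\int_0^te^{-2\delta s}ds$ and define $t'$ by $\omega(t')=\omega(t)/2$. Then $t/3\leq t'\leq t/2$, and $t'=t/2$ if $\delta=0$. Consider the Hilbert spaces and operators
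\[
H_t=L^2(\nu_t)/\R,\qquad \|f\|_t^2=\frac{\Var_{\nu_t}f}{2\omega(t)},\qquad A_t=P_{t-t'}:H_t\to H_{t'} .
\]
The space $\Lip$ of compactly supported Lipschitz functions is dense in $H_t$. Define the \emph{defect} of $f$ and the \emph{$j$-th splitting defect} of $X$ by
\[
q_t(f)=\|f\|_t^2-\|A_tf\|_{t'}^2,\qquad
\mu_j(t)=\inf_{\substack{E\subset H_t\\ \dim E=j}}\ \max_{f\in E\setminus\{0\}}\frac{q_t(f)}{\|f\|_t^2}.
\]
The numbers $\mu_j$ are invariant under $(d,t,\delta)\mapsto(\lambda d,\lambda^2t,\lambda^{-2}\delta)$.

\begin{Lem}\label{convex}
For $f\in H_t$ and $0<s<t$ we have $\|P_{t-s}f\|_s\leq\|f\|_t$. Moreover, $q_{t'}(A_tf)\leq2q_t(f)$.
\end{Lem}

\begin{proof}
We may take $f\in\Lip$. Put $f_s=P_{t-s}f$ and $e(s)=e^{2\delta s}\int|\nabla f_s|^2d\nu_s$. By \eqref{BL}, $e$ is nondecreasing. The variance $\Var_{\nu_s}f_s$ tends to $0$ as $s\to0$ and has derivative $2\int|\nabla f_s|^2d\nu_s$. Hence
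\begin{equation}\label{average}
\|f_s\|_s^2=\frac1{\omega(s)}\int_0^se\,d\omega ,
\end{equation}
which is nondecreasing in $s$. Let $t_0=t$, $t_{i+1}=t_i'$ and $a_i=\|f_{t_i}\|_{t_i}^2$. The $d\omega$-average of $e$ over $[t_{i+1},t_i]$ is $2a_i-a_{i+1}$. Therefore $2a_1-a_2\leq2a_0-a_1$, that is, $a_1-a_2\leq2(a_0-a_1)$.
\end{proof}

\begin{Lem}\label{rigid}
Let $f\in\Lip$ with $\|f\|_t=1$, and put $s=t''$ and $f_s=P_{t-s}f$. Then
\[
\int\Big((|\nabla f_s|-1)^2+t(\Delta f_s)^2\Big)d\nu_s\leq C\big(q_t(f)+\delta t\big).
\]
\end{Lem}

\begin{proof}
Keep the notation above, so that $s=t_2$. Let $q=q_t(f)$ and $\xi=q+\delta t$. By Lemma~\ref{convex}, $a_i-a_{i+1}\leq2^iq$. Thus
\[
1-7q\leq a_3\leq e(t_3)\leq e(t_2)\le e(t_1)\leq2a_0-a_1=1+q .
\]
Consequently $e_i:=\int|\nabla f_{t_i}|^2d\nu_{t_i}=1+O(\xi)$ for $i=1,2,3$. Apply \eqref{BL} to $f_{t_1}$ for the time $t_1-t_2\geq t/6$ and integrate against $\nu_{t_2}$. This gives the bound on $\Delta f_s$.

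Let $w=|\nabla f_{t_2}|$, with mean $\bar w$ and variance $V$ under $\nu_{t_2}$. By Lemma~\ref{convex}, $P_{t_2-t_3}w$ has variance at most $V/2$ under $\nu_{t_3}$. Then \eqref{BE1} gives
\[
e^{-2\delta t}e_3\leq\int(P_{t_2-t_3}w)^2d\nu_{t_3}\leq\bar w^2+\tfrac12V=e_2-\tfrac12V .
\]
Hence $V\leq C\xi$ and $\bar w=1+O(\xi)$. Finally, $\int(w-1)^2d\nu_{t_2}=V+(\bar w-1)^2\leq C\xi$.
\end{proof}

We next place local harmonic functions in $H_t$. For $\delta\leq1/10$, take a cutoff $\zeta$ that equals $1$ on $B_{1/2}$, is supported in $B_1$, and satisfies $|\nabla\zeta|+|\Delta\zeta|\leq C$ \cite[Lemma 3.1]{MN}.

\begin{Lem}\label{cut}
Let $f$ be harmonic on $B_2$ with $f(p)=0$ and $|\nabla f|\leq K$. Let $g=\zeta f$ and $0<s<t\leq1$.
\begin{enumerate}
\item Both $P_{t-s}g-g$ and its gradient have $L^2(\nu_s)$-norm at most $CKe^{-1/Ct}$.
\item If $f=c\cdot u$, where $|c|=1$ and $u$ is $(\beta,m)$-splitting on $B_2$ with $m\le n$ and $\beta\le1$, then
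\[
\big|\|g\|_t^2-1\big|+q_t(g)\leq Ce^{-1/Ct}+\Psi,
\]
where $\Psi=\Psi(\beta,\delta\,|\,N,t)\to0$ as $\beta,\delta\to0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The function $\Delta g$ is bounded by $CK$ and vanishes on $B_{1/2}$. For $0<\tau\leq t-s$, \eqref{gauss} gives
\[
\int P_\tau\big((\Delta g)^2\big)d\nu_s=\int(\Delta g)^2d\nu_{s+\tau}\leq CK^2e^{-1/Ct}.
\]
Since $P_{t-s}g-g=\int_0^{t-s}P_\tau\Delta g\,d\tau$, (1) follows from Jensen's inequality and \eqref{reverse}.

For (2), we have $\int g\,d\nu_t=\int_0^t\int\Delta g\,d\nu_s\,ds=O(e^{-1/Ct})$ and
\[
\int g^2d\nu_t=2\int_0^t\int(|\nabla g|^2+g\Delta g)\,d\nu_s\,ds .
\]
By \eqref{gauss} and volume comparison, the inner integral differs from $1$ by at most $C\min\{1,\beta s^{-N/2}\}+Ce^{-1/Ct}$. This proves the estimate for $\|g\|_t^2$, and likewise for $\|g\|_{t'}^2$. By (1), $\|A_tg\|_{t'}=\|g\|_{t'}+O(e^{-1/Ct})$, which bounds $q_t(g)$.
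\end{proof}

\begin{Lem}\label{compact}
Let $X_i$ be pointed $\RCD(-\delta_i,N)$-spaces, $\delta_i\to0$, converging to $X$ in the pointed measured Gromov--Hausdorff sense. Let $f_i^1,\dots,f_i^j\in\Lip(X_i)$ be orthonormal in $H_1$, with $q_1(f_i^a)\to0$. Let $g_i^a$ be the function $f_s$ of Lemma~\ref{rigid} for $f=f_i^a$ and $t=1$, minus its mean on $B_1$. Then a subsequence of $(g_i^1,\dots,g_i^j)$ converges in $L^2_{\rm loc}$ to the coordinates of a splitting $X=\R^j\times Z$.
\end{Lem}

\begin{proof}
By Lemma~\ref{rigid} and \eqref{gauss}, for every $L$ and every unit vector $c$,
\[
\fint_{B_L}\Big((|\nabla(c\cdot g_i)|-1)^2+(\Delta(c\cdot g_i))^2\Big)\to0 .
\]
The limit is not a point, since on a space of diameter at most $1$ the Poincar\'e inequality gives $\int|\nabla g|^2\leq C\int(\Delta g)^2$. The Poincar\'e inequality also bounds $g_i^a$ in $W^{1,2}(B_L)$. By \cite[Theorems 4.2 and 4.4]{AH}, a subsequence converges strongly in $W^{1,2}_{\rm loc}$ to harmonic functions $g^a$. Hence $|\nabla(c\cdot g)|=1$ for all unit $c$, and Theorem~\ref{split}(1) applies.
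\end{proof}

\begin{Prop}\label{compare}
The following hold with constants that also depend on $N$.
\begin{enumerate}
\item Given $\sigma>0$, there are $\Lambda\geq1$ and $\eta>0$ such that $\delta t\leq\eta$ and $\theta_j(\Lambda\sqrt t)\leq\eta$, $1\le j\le n$, imply $\mu_j(t)\leq\sigma$.
\item Given $\Lambda\geq1$ and $\eta>0$, there is $\tau>0$ such that $\delta t\leq\tau$ and $\mu_j(t)\leq\tau$ imply $j\leq n$ and $\theta_j(\Lambda\sqrt t)\leq\eta$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma~\ref{cut}(2), we can fix $t_*$, and then $\beta$, such that $\mu_j(t_*)\leq\sigma$ whenever $\delta\leq\beta$ and $B_2$ has a $(\beta,j)$-splitting map. Theorem~\ref{split}(2) and scaling give (1) with $\Lambda=L/\sqrt{t_*}$. For (2), scale to $t=1$ and apply Lemma~\ref{compact} to a sequence of counterexamples. It suffices to consider $j\leq n+1$, since $\mu_j$ is nondecreasing in $j$.
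\end{proof}

\subsection{Harmonic functions of almost linear growth}

Let $\delta=0$. A harmonic function $f$ of polynomial growth satisfies $P_tf=f$. This follows from Lemma~\ref{cut}(1), rescaled to balls whose radii tend to infinity. Let $E$ be an $h$-dimensional space of such functions vanishing at $p$, and let $\Gamma(t)$ be the Gram determinant in $H_t$ of a fixed basis of $E$. Then $\Gamma$ is positive and nondecreasing. Diagonalizing $q_t$ on $E$ gives
\begin{equation}\label{det}
\frac{\Gamma(t/2)}{\Gamma(t)}\leq1-\max_{f\in E\setminus\{0\}}\frac{q_t(f)}{\|f\|_t^2}\leq1-\mu_h(t).
\end{equation}
Bounding dimensions through the growth of Gram matrices is a classical device; cf.\ \cite{CM1}.

\begin{proof}[Proof of Theorem~\ref{gap}]
Take $E\subset\HH_{1+\alpha}(X,p)$. By \eqref{gauss}, $\Gamma(t)\leq C_Et^{h\alpha}$ for $t\geq1$. By Proposition~\ref{compare}(2), $\theta_h(\sqrt t)>\eta$ implies $\mu_h(t)>\tau$, where $\tau=\tau(N,\eta)$. Multiply \eqref{det} over the times $2^it$, $1\le i\le J$, for a fixed $t\in[1,2)$. The number of these $i$ with $\theta_h(\sqrt{2^it})>\eta$ is then at most $\tau^{-1}(h\alpha J\log2+C_E')$. Integrate against $dt/t$ over $[1,2)$ and let $J\to\infty$.
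\end{proof}

\section{Transformation theorems}

\subsection{Selection in Hilbert spaces}

Let $A_i:H_i\to H_{i+1}$, $i\geq0$, be linear contractions between infinite-dimensional Hilbert spaces. Assume that the forms $q_i(x)=\|x\|^2-\|A_ix\|^2$ satisfy $q_{i+1}(A_ix)\leq2q_i(x)$. Let $\mu_j(i)$ be the $j$-th min-max value of $q_i$. Fix $\phi,\sigma_j,\tau_j\in(0,1]$ with
\begin{equation}\label{thresholds}
\tau_j\leq\sigma_j\leq\frac{\phi^2\tau_{j+1}^3}{300}\quad(1\leq j\leq n),\qquad\text{and put}\quad\gamma=\frac{\phi\tau_1}{24}.
\end{equation}
Let $\ell_j(i)$ be the largest $l$ for which there are indices $0\leq i_1<\dots<i_{2l}\leq i$ with $\mu_j\leq\tau_j$ at $i_1,i_3,\dots$ and $\mu_j>\sigma_j$ at $i_2,i_4,\dots$.

\begin{Prop}\label{select}
Suppose that $\mu_{n+1}(i)>\tau_{n+1}$ for all $i$. Let $F$ be a finite-dimensional space, and let $J_i:F\to H_i$ be linear maps such that $J_0$ is injective and
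\begin{equation}\label{orbit}
q_0(J_0f)\leq\gamma^2\|J_0f\|^2,\qquad\|J_{i+1}f-A_iJ_if\|\leq\gamma2^{-i}\|J_0f\|.
\end{equation}
Then there are subspaces $F=F_0\supset F_1\supset\cdots$ with $\operatorname{codim}F_i\leq\sum_{j=1}^n\ell_j(i)$ and
\[
q_i(J_if)\leq2\phi^2\|J_if\|^2,\qquad\|J_if\|\geq2^{-i}\|J_0f\|\qquad(f\in F_i).
\]
\end{Prop}

\begin{proof}
We define integers $\kappa_i\in[0,n]$ that change only when they must. Let $\kappa_{-1}=0$. At step $i$, start from $\kappa=\kappa_{i-1}$. If $\mu_{\kappa+1}(i)\leq\tau_{\kappa+1}$, raise $\kappa$ by one repeatedly until this inequality fails. Otherwise, lower $\kappa$ by one as long as $\kappa\geq1$ and $\mu_\kappa(i)>\sigma_\kappa$. The result $\kappa_i$ satisfies
\begin{equation}\label{admissible}
\mu_{\kappa_i}(i)\leq\sigma_{\kappa_i}\quad(\text{if }\kappa_i\geq1),\qquad\mu_{\kappa_i+1}(i)>\tau_{\kappa_i+1}.
\end{equation}
For each $j$, the moves $j-1\to j$ and $j\to j-1$ alternate, beginning with the former. The former occur only when $\mu_j\leq\tau_j$, and the latter only when $\mu_j>\sigma_j$. Hence the number of downward moves up to step $i$ is at most $\sum_j\ell_j(i)$.

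By \eqref{admissible} and the min-max principle, the lowest $\kappa_i$ eigenvalues of $I-A_i^*A_i$ are separated from the rest of the spectrum. Let $V_i$ be their spectral subspace. We construct $F_i$ so that every $f\in F_i$ satisfies $\|J_if\|\geq2^{-i}\|J_0f\|$ and
\begin{equation}\label{cone}
J_if=v+w,\qquad v\in V_i,\quad w\perp V_i,\quad\|w\|\leq\phi\|v\| .
\end{equation}
This gives the required bound, since $q_i(J_if)=q_i(v)+q_i(w)\leq\phi^2\|v\|^2+\|w\|^2$.

For $i=0$, \eqref{cone} follows from $\tau_1\|w\|^2\leq q_0(J_0f)\leq\gamma^2(\|v\|^2+\|w\|^2)$.

Suppose that $F_i$ has been constructed. We may assume $F_i\ne0$, so that $\kappa:=\kappa_i\geq1$. Put $\sigma=\sigma_\kappa$, $\tau=\tau_{\kappa+1}$ and $\kappa^+=\max\{\kappa,\kappa_{i+1}\}$. We claim that at step $i+1$ the lowest $\kappa^+$ eigenvalues are separated from the rest of the spectrum, and that the rest lies above $\tau$. If $\kappa_{i+1}\geq\kappa$, this is \eqref{admissible}. Otherwise no upward move was possible, so $\mu_{\kappa+1}(i+1)>\tau$, while testing on $A_iV_i$ gives $\mu_\kappa(i+1)\leq2\sigma/(1-\sigma)<\tau$. This proves the claim. Let $V^+\supset V_{i+1}$ be the spectral subspace of these $\kappa^+$ eigenvalues, let $\pi$ be the orthogonal projection onto it, and let $\pi^\perp=I-\pi$.

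Take $f\in F_i\setminus\{0\}$ and decompose $J_if$ as in \eqref{cone}, normalized by $\|v\|=1$. Write $A=A_i$ and
\[
y=J_{i+1}f=Av+Aw+z,\qquad\|z\|\leq\gamma\|J_if\|\leq2\gamma .
\]
Since $V_i$ is a spectral subspace of $A^*A$, we have $Av\perp Aw$, $\|Av\|^2\geq1-\sigma$ and $\|Aw\|\leq(1-\tau/2)\phi$. Also $\tau\|\pi^\perp Av\|^2\leq q_{i+1}(Av)\leq2\sigma$. By \eqref{thresholds},
\[
\sqrt{2\sigma/\tau}+2\gamma+\sigma\leq\phi\tau/4 .
\]
It follows that
\[
\|\pi^\perp y\|\leq\sqrt{2\sigma/\tau}+(1-\tau/2)\phi+2\gamma\leq(1-\tau/4)\phi,
\]
and then that
\[
\|\pi y\|\geq\ip{y}{Av}-\ip{\pi^\perp y}{\pi^\perp Av}\geq1-\sigma-2\gamma-\sqrt{2\sigma/\tau}\geq1-\tau/4 .
\]
Thus $\|\pi^\perp y\|\leq\phi\|\pi y\|$ and $\|y\|\geq3/4\geq\|J_if\|/2$. Define
\[
F_{i+1}=\{f\in F_i:\ \pi J_{i+1}f\in V_{i+1}\}.
\]
Both inductive properties hold on $F_{i+1}$. Its codimension in $F_i$ is at most $\kappa^+-\kappa_{i+1}$, which is the number of downward moves at step $i+1$.
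\end{proof}

\subsection{Transformation theorem}

\begin{proof}[Proof of Theorem~\ref{prescribed}]
We first choose the constants. Take $\phi=\phi(N,\epsilon)$ small. Let $\tau_{n+1}\le1$ be given by Proposition~\ref{compare}(2) for $\Lambda=\eta=1$. For $j=n,\dots,1$, choose in turn:
\begin{itemize}
\item $\sigma_j=\phi^2\tau_{j+1}^3/300$;
\item $\Lambda_j$ and $\eta_j$ from Proposition~\ref{compare}(1) for $\sigma_j$;
\item $s_j$ with $\Phi(s_j)\leq\eta_j$;
\item $\tau_j\leq\sigma_j$ from Proposition~\ref{compare}(2) for $\Lambda_j$ and $s_j$.
\end{itemize}
Define $\gamma$ by \eqref{thresholds}. We next take $t_0\leq1/16$ small, with $\Lambda_j\sqrt{t_0}\leq1$ for all $j$. Finally we take $\delta_0$ small, in particular smaller than all the constants chosen so far. Put $t_{i+1}=t_i'$, so that $t_i\leq2^{-i}t_0$.

We may assume $u(p)=0$. Let $F=\{c\cdot u:c\in\R^m\}$, with norm $|c\cdot u|=|c|$. Use the spaces $H_{t_i}$ and operators $A_{t_i}$, and put $J_if=\zeta f\in H_{t_i}$. By Lemma~\ref{cut}(1), if $t_0$ is small enough, then for all $i$
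\begin{equation}\label{errors}
\|J_{i+1}f-A_{t_i}J_if\|+\big\|\nabla\big(P_{t_i-t_{i+2}}(\zeta f)-\zeta f\big)\big\|_{L^2(\nu_{t_{i+2}})}\leq Ce^{-1/Ct_i}|f|\leq\gamma2^{-i-1}|f| .
\end{equation}
By Lemma~\ref{cut}(2), we can also arrange that $\|J_0f\|\geq|f|/2$ and $q_{t_0}(J_0f)\leq\gamma^2\|J_0f\|^2$. Together with Lemma~\ref{convex}, this verifies the hypotheses of Proposition~\ref{select}. Let $F_i$ be the resulting subspaces. Choose $O$ so that, for every $i$, the first $\dim F_i$ components of $Ou$ span $F_i$.

Let $r\leq\sqrt{t_0}$, and choose $i$ with $t_{i+1}<r^2\leq t_i$. Take $f\in F_i$ with $\|J_if\|=1$. Then $2^{-i-1}|f|\leq1$, so Lemma~\ref{rigid} and \eqref{errors} give
\[
\int(|\nabla(\zeta f)|-1)^2d\nu_{t_{i+2}}\leq C\phi^2 .
\]
Here $t_{i+2}$ is comparable to $r^2$, and $\zeta=1$ on $B_{2r}$. By \eqref{gauss}, $\fint_{B_{2r}}(|\nabla f|-1)^2\leq C\phi^2$. Lemma~\ref{standard} now shows that $F_i$ is $\epsilon$-splitting on $B_r$.

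To bound the codimension, let $i'\leq i$ and consider the radius $\Lambda_j\sqrt{t_{i'}}\in[r,1]$. For the threshold $s_j$, it is good if $\mu_j(t_{i'})\leq\tau_j$ and bad if $\mu_j(t_{i'})>\sigma_j$. Hence $\ell_j(i)\leq\LL_j(s_j;[r,1])$, and $\dim F_i\geq h(r)$.

For $\sqrt{t_0}<r\leq1$ and unit $f\in F$, volume comparison gives $\fint_{B_{2r}}(|\nabla f|-1)^2\leq C\delta t_0^{-N/2}\leq\phi^2$ if $\delta_0$ is small. At these radii Lemma~\ref{standard} applies to all of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After halving the metric, it suffices to find an $h$-dimensional space that is $\epsilon$-splitting on $B_r$ for all $r\in[a,1]$.

Put $\eta_{n+1}=1$, and choose constants for $m=n,\dots,1$ as follows. Take $s_m$ with $\Phi(s_m)\leq\eta_{m+1}$. Let $\Phi_m$ equal $\Phi$ on $(0,s_m]$ and $1$ on $(s_m,1]$. Let $\delta_m$ be the constant of Theorem~\ref{prescribed} for $\Phi_m$. Let $L_m\geq2$ and $\eta_m\leq\delta_m$ be given by Theorem~\ref{split}(2) for $\beta=\delta_m$. Set $R_0=\max_mL_m$ and $\delta_0=\min_m\eta_m$.

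Let $m\le n$ be the largest index with $\theta_m(L_m)\leq\eta_m$. Then $m\geq k$, and $B_2$ has a $(\delta_m,m)$-splitting map. We bound $\LL([a,1])$, computed with $\Phi_m$ and $\delta_m$. Only thresholds $s\in[\delta_m,s_m]$ contribute, and for these $\Phi_m(s)=\Phi(s)$.
\begin{itemize}
\item If $j\leq k$, no radius is bad, so $\LL_j(s;[a,1])=0$.
\item If $k<j\leq m$, deleting the first radius of a chain shows that $\LL_j(s;[a,1])\leq\TT_j(s;[a,R])+1$.
\item If $j>m$, then $\theta_j(L_{m+1})>\eta_{m+1}\geq\Phi(s)$. The bad radius $L_{m+1}$ can be put in front of any chain, so $\LL_j(s;[a,1])\leq\TT_j(s;[a,R])$.
\end{itemize}
Therefore $m-\LL([a,1])\geq m-(m-k)-\TT([a,R])=h$, and Theorem~\ref{prescribed} gives the required space.
\end{proof}

\subsection{Codimension two}

We use the following facts about limits of $n$-manifolds with $\Ric\geq-o(1)$, from \cite{CC0,CC1}. The $n$-dimensional volumes of balls converge. A collapsed limit has Hausdorff dimension at most $n-1$. A non-collapsed limit has no half-space as a tangent cone, and it is a metric cone if its volume ratio is constant. A ball of almost maximal volume is almost Euclidean.

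\begin{Prop}\label{persist}
Given $n\geq2$ and $\eta>0$, there is $s>0$ with the following property. Let $M^n$ be complete with $\Ric\geq-s$ and $\theta_{n-2}\leq s$ on $[a,1]$. If $j\in\{n-1,n\}$ and $\theta_j(1)\leq s$, then $\theta_j\leq\eta$ on $[a,1]$.
\end{Prop}

\begin{proof}
Consider the cones $\R^{n-2}\times Z$, where $Z$ is a point, a ray, or the cone over a circle of length at most $\pi$. They form a compact family, and none splits $\R^{n-1}$. After decreasing $\eta$, all of them have $\theta_{n-1}>\eta$ at the vertex.

Suppose that there are counterexamples $M_i$ with $s_i\to0$. Let $b_i$ be the largest radius in $[a_i,1]$ with $\theta_j(b_i)=\eta$, and put $r_i=s_i^{1/4}$. By \eqref{restrict}, $b_i\leq r_i$ for large $i$, and every limit of $r_i^{-1}M_i$ splits $\R^j$. Let $V_i(r)\le1$ be the nonincreasing Bishop--Gromov volume ratio of $B_r\subset M_i$. We pass to subsequences freely.

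If $j=n$, then $V_i(2r_i)\to1$. Hence $V_i(2b_i)\to1$ and $\theta_n(b_i)\to0$, a contradiction.

Let $j=n-1$. Let $\rho_i$ be the largest $\rho\in[b_i,r_i]$ with $V_i(\rho)\geq1/2$, or $\rho_i=b_i$ if there is none. Then $\rho_i^{-1}M_i$ converges to a space $Y=\R^{n-2}\times Z$ with $\theta_{n-1}\leq\eta$ on $[1,\infty)$. We claim that $Y$ splits $\R^{n-1}$.

This is clear if $r_i/\rho_i$ is bounded, so assume that $r_i/\rho_i\to\infty$. Then the volume ratio of $Y$ is at most $1/2$ at radii greater than $1$. Let $Y'=\R^{n-2}\times Z'$ be an asymptotic cone of $Y$. It is again a limit of $n$-manifolds with $\Ric\ge-o(1)$, and it has $\theta_{n-1}\leq\eta$ at all radii. If $Y'$ is non-collapsed, it is a metric cone, and $Z'$ is the cone over a circle of length at most $\pi$. The choice of $\eta$ excludes this. Hence $\dim Z'\leq1$, and by \cite{KL} the space $Z'$ is a point, a segment, a circle, a ray or a line. In the first four cases a further blow-down is an asymptotic cone of $Y$ in the excluded family. So every asymptotic cone of $Z$ is isometric to $\R$.

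There are therefore minimizing segments in $Z$ whose endpoints are at distance comparable to $R_\nu\to\infty$ from the base point, and whose distance to the base point is $d_\nu=o(R_\nu)$. If $d_\nu\to\infty$, rescaling by $d_\nu^{-1}$ produces a line in $\R$ that misses the origin, which is impossible. So the segments subconverge to a line in $Z$, and the claim follows.

Write $Y=\R^{n-1}\times W$. If $\rho_i/b_i$ is bounded, then $\theta_{n-1}(b_i)\to0$, a contradiction. Otherwise $\rho_i/b_i\to\infty$ and $V_i(\rho_i)\geq1/2$. Then $Y$ is non-collapsed, so $W$ is a line or a circle and $Y$ is flat. Thus $V_i(\lambda\rho_i)\to1$ for some $\lambda>0$. Again $V_i(2b_i)\to1$ and $\theta_{n-1}(b_i)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
By Proposition~\ref{persist} and scaling, there is a modulus $\Phi$, depending only on $n$, such that $\theta_j(r)\leq s$ implies $\theta_j\leq\Phi(s)$ on $[a,r]$ whenever $j\geq n-1$, $r\in[a,1]$ and $s\geq\delta$. For $j\leq k$ there are no bad radii. Hence $\LL([a,1])=0$. Apply Theorem~\ref{prescribed} with $m=k$. Its proof shows that the whole span of $u$ is $\epsilon$-splitting on $B_r$ for $r\in[a,1]$.
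\end{proof}

\section{Counterexamples with Euclidean volume growth}

We now prove Theorem~\ref{sharp}. The manifold has $k+1$ coordinate directions that can split. We switch off $l+1$ of them, one at a time, each for a long range of scales. The group $G=\{\pm1\}^n$ of sign changes keeps the directions from mixing.

\subsection{A family of convex cones}

For a positive semidefinite $n\times n$ matrix $Q$, let $C_Q\subset\R^{n+1}$ be the graph of $x\mapsto\ip{Qx}x^{1/2}$, with its intrinsic metric. It is a metric cone with volume ratio
\begin{equation}\label{volume}
v(Q)=\frac1{|B_1^{\R^n}|}\int_{|x|^2+\ip{Qx}x\leq1}\Big(1+\frac{|Qx|^2}{\ip{Qx}x}\Big)^{1/2}dx\ \leq\ \Big(\frac{1+\|Q\|}{\det(I+Q)}\Big)^{1/2},
\end{equation}
where $v(0)=1$. The function $v$ is continuous. The intrinsic distances of these convex hypersurfaces depend continuously on $Q$, locally uniformly in the coordinate $x$ \cite[\S10.2]{BBI}. If $Q$ is diagonal, $G$ acts on $C_Q$ by isometries.

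\begin{Lem}\label{cones}
If $Q>0$ and $n\geq3$, the link of $C_Q$ is smooth and has $\Ric>n-2$. If $\operatorname{rank}Q\geq2$, then $v(\lambda Q)$ decreases from $1$ to $0$ on $[0,\infty)$, with negative derivative for $\lambda>0$, and the maximal Euclidean factor of $C_Q$ is $\ker Q$.
\end{Lem}

\begin{proof}
For $Q>0$, the link is a smooth hypersurface of $S^n$ with positive definite second fundamental form. The Gauss equation gives the Ricci bound. As $\lambda$ increases, the link of $C_{\lambda Q}$ moves toward its convex side with positive normal speed, so its area has negative derivative. This also holds for $n=2$. The limit as $\lambda\to\infty$ follows from \eqref{volume}.

In general, $C_Q=\ker Q\times C_{Q'}$ with $Q'>0$ and $v(Q)=v(Q')$. If $C_{Q'}$ split a line, translation would move its vertex to a smooth point. Then $C_{Q'}$ would be Euclidean, contrary to $v(Q')<1$.
\end{proof}

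Let $b:\R\to[0,1]$ be smooth, equal to $1$ near $0$, and positive exactly on $(-\frac12,\frac12)$. Put $S=l+1$. For $s\in[0,S]$ let $b_i(s)=b(s-i)$, except that $b_1=1$ on $[0,1]$. Define
\[
D(s)=\operatorname{diag}\big(b_1(s),\dots,b_{l+1}(s),\underbrace{0,\dots,0}_{k-l},\underbrace{1,\dots,1}_{n-k-1}\big).
\]
Since $n-k-1\geq2$, there is a unique nonnegative multiple $Q(s)$ of $D(s)$ with $v(Q(s))=1-s/(2S)$. At most one $b_i(s)$ is nonzero, so
\begin{equation}\label{kernel}
\dim\ker Q(s)=\begin{cases}n,&s=0,\\ k+1,&s=i+\frac12,\ 1\le i\le l,\\ k,&\text{otherwise.}\end{cases}
\end{equation}
For $1\leq i\leq l+1$, the Euclidean coordinates of $C_{Q(i)}$ are the $x_j$ with $j\leq k+1$ and $j\neq i$.

To obtain smooth links, take $\beta>0$ small. Let $D_\beta(s)$ be a smooth path of convex combinations of $I$ and $D(s)+\beta I$, equal to $I$ on $[0,\beta]$ and to $D(s)+\beta I$ on $[2\beta,S]$. Let $Q_\beta(s)$ be its multiple with $v(Q_\beta(s))=1-s/(2S)$. By \eqref{volume}, all the multipliers are uniformly bounded. Their limit points are determined by the continuity of $v$ and the strict monotonicity in Lemma~\ref{cones}. Hence $Q$ is continuous, and $Q_\beta\to Q$ uniformly as $\beta\to0$.

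Let $\gamma_s$ be the metric of the link of $C_{Q_\beta(s)}$, transferred to $S^{n-1}$ by radial projection in $x$. This is a smooth path of $G$-invariant metrics. The metric $\gamma_0$ is that of the unit sphere, $\gamma_s$ is a multiple of $\gamma_0$ for $s\leq\beta$, and $\Ric_{\gamma_s}>n-2$ for $s>0$.

\subsection{Slowly varying cones}

We first apply Moser's argument \cite{Mo}. Write $\partial_s\,d\!\vol_{\gamma_s}=f_s\,d\!\vol_{\gamma_s}$, and let $-c(s)<0$ be the mean of $f_s$. Solve $\Delta_{\gamma_s}y_s=-c(s)-f_s$, and pull $\gamma_s$ back by the flow of $\nabla y_s$. This flow commutes with $G$ and is the identity for $s\leq\beta$. We may therefore assume that $K=\frac12\gamma_s^{-1}\partial_s\gamma_s$ has trace $-c(s)$ at every point.

The next lemma is a variant of \cite[Lemma 2.1]{CN} that lets us prescribe how long the metric stays near each cone.

\begin{Lem}\label{slow}
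There is $\epsilon_0>0$, depending on the path $\gamma_s$, with the following property. Let $\psi:\R\to[0,S]$ be smooth and zero on $(-\infty,0]$, with
\[
0\leq\psi'\leq\epsilon_0,\qquad-\psi'/2\leq\psi''\leq\epsilon_0 .
\]
Then $g=dr^2+r^2\gamma_{\psi(\log r)}$ is a complete smooth $G$-invariant metric on $\R^n$ with $\Ric\geq0$.
\end{Lem}

\begin{proof}
The metric is Euclidean for $r\leq1$, and $r$ is the distance to the origin. The distance spheres have shape operator $\Sigma=r^{-1}(I+\psi'K)$ and mean curvature $H=r^{-1}(n-1-c\psi')$. The radial, mixed and tangential parts of the Ricci tensor are, respectively,
\[
-\partial_rH-|\Sigma|^2,\qquad\operatorname{div}\Sigma-dH,\qquad\Ric_{r^2\gamma}-\partial_r\Sigma-H\Sigma .
\]
For a unit tangential vector $U$ this gives
\begin{align*}
r^2\Ric(\partial_r,\partial_r)&=c(\psi'+\psi'')+(c'-|K|^2)\psi'^2\geq\tfrac14c\psi',\\
r^2\Ric(\partial_r,U)&=O(\psi'),\\
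r^2\Ric(U,U)&=\Ric_\gamma(rU,rU)-(n-2)+O(\epsilon_0),
\end{align*}
if $\epsilon_0$ is small, with constants depending on the path. Where $\psi\geq\beta$, the last expression has a positive lower bound. The square of the mixed term is $O(\psi'^2)$, so $\Ric\geq0$ there for small $\epsilon_0$.

Where $\psi\leq\beta$, we have $g=dr^2+f(r)^2\gamma_0$. The radial inequality gives $f''\leq0$, and $0\leq f'\leq1$ for small $\epsilon_0$. Such a metric has nonnegative sectional curvature.
\end{proof}

Fix a smooth nondecreasing function $\Xi$ that vanishes on $(-\infty,0]$, tends to $1$ at infinity, has bounded first and second derivatives, and satisfies $\Xi''\geq-\Xi'$. For instance, take $\Xi'$ to be a multiple of $e^{-x}$ times a nondecreasing cutoff. Put
\[
\psi(x)=\sum_{i=0}^l\Xi\big(\epsilon_1(x-iw)\big).
\]
For small $\epsilon_1$, Lemma~\ref{slow} applies for every $w>0$. Let $M=(\R^n,g)$ and $p=0$. We choose $\beta$ small, then $\epsilon_1$ small, and then $w$ large. The construction has two properties.
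\begin{itemize}
\item[(a)] Uniformly in $r$ and $w$, the space $(r^{-1}M,p)$ is as close as we wish to $C_{Q(\psi(\log r))}$ in the $G$-equivariant pointed Gromov--Hausdorff sense. Indeed, on each fixed annulus of $r^{-1}M$ the parameter $\psi$ varies by $O(\epsilon_1)$, and $Q_\beta$ is close to $Q$.
\item[(b)] As $w\to\infty$, $\psi\to i$ uniformly on $I_i=[(i-\frac12)w,iw]$, for $1\leq i\leq l+1$.
\end{itemize}
Assertion (1) of Theorem~\ref{sharp} follows from (a), \eqref{kernel} and $v(Q_\beta(s))\geq1/2$.

\subsection{Counting the transient factors}

Let $\vartheta_j(s)$ be the value of $\theta_j$ at the vertex of $C_{Q(s)}$. It is continuous in $s$. By (a), we may assume that $|\theta_j(r)-\vartheta_j(\psi(\log r))|\leq\delta$ for all $r$ and $j$. For $k<j\le n$, let $Z_j$ be the zero set of $\vartheta_j$. By \eqref{kernel}, $Z_{k+1}$ consists of $0$ and $l$ other points, and $Z_j=\{0\}$ for $j\geq k+2$. Define
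\begin{align*}
\varrho(\sigma)&=\max\{\operatorname{dist}(s,Z_j):\ k<j\le n,\ \vartheta_j(s)\leq2\sigma\},\\
\Phi(\sigma)&=\min\big\{1,\ \sigma+\max\{\vartheta_j(s):\ k<j\le n,\ \operatorname{dist}(s,Z_j)\leq\varrho(\sigma)\}\big\}.
\end{align*}
By compactness, $\Phi$ is a modulus. It does not depend on $\delta$.

Fix $j>k$ and a threshold $\sigma\geq\delta$. If $r$ is good, then $\psi(\log r)$ lies in one of the intervals $[z-\varrho(\sigma),z+\varrho(\sigma)]$ with $z\in Z_j$. If $r$ is bad, it lies in none. The function $\psi$ is monotone, and in a chain defining $\TT_j$ each good radius has a bad radius on both sides. So the good radii of a chain correspond to distinct points of $Z_j\setminus\{0\}$. For $j\leq k$ there are no bad radii. This proves assertion (2).

\subsection{Excluding splitting maps of rank $k-l+1$}

We use Section 3 on $M$, with curvature parameter $0$. The space $H_t$ is the orthogonal sum of its isotypic components $H_t^\chi$, indexed by the characters $\chi$ of $G$. Let $\mu_j^\chi(t)$ be the min-max values of $q_t$ on $H_t^\chi$, and let $\chi_j$ be the character of $x_j$.

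There is $c_*\in(0,1)$, depending only on $n,k,l$, with the following property. If $t^{-1/2}M$ is equivariantly $c_*$-close to $C_{Q(i)}$, where $1\leq i\leq l+1$, then
\begin{equation}\label{chargap}
\mu_2^\chi(t)\geq c_*\ \text{ for all }\chi,\qquad\mu_1^\chi(t)\geq c_*\ \text{ for }\chi\notin\{\chi_j:j\leq k+1,\ j\neq i\}.
\end{equation}
Otherwise, apply Lemma~\ref{compact} to a sequence of counterexamples, with test functions of character $\chi$. The measures converge because the limit is non-collapsed, and the limit functions again have character $\chi$. We obtain either two independent Euclidean coordinates on $C_{Q(i)}$ with the same character, or one with a character not listed in \eqref{chargap}. Both are impossible by Lemma~\ref{cones}. By (a) and (b), we may assume that \eqref{chargap} holds whenever $\log\sqrt t\in I_i$.

We claim that, if $\epsilon_*=\epsilon_*(n,c_*)$ is small and $w$ is large, then for all large $R$ no harmonic map $B_R\to\R^{k-l+1}$ can be transformed into an $(\epsilon_*,k-l+1)$-splitting map on every $B_r$, $r\leq R$.

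Suppose that such maps exist for a sequence $R_\nu\to\infty$, with $M$ fixed. Normalize them to vanish at $p$ and to have $G_1=I$. By \eqref{growth} and elliptic estimates, they subconverge smoothly on compact sets. The limit spans a space $F$ of dimension $k-l+1$, consisting of harmonic functions on $M$ that vanish at $p$ and satisfy \eqref{growth} at all radii. For $f\in F$,
\[
C^{-1}E_{\sqrt t}(f)\leq\|f\|_t^2\leq CE_{\sqrt t}(f).
\]
The lower bound follows from \eqref{gauss} and Caccioppoli's inequality. The upper bound follows from \eqref{gauss}, \eqref{growth} and the estimate $\sup_{B_r}|f|^2\leq Cr^2E_{2r}(f)$. Let $t_+=e^{2(l+1)w}$, and choose the integer $J$ with $t_-=2^{-J}t_+\in[1,2)$. Then
\begin{equation}\label{slowgrowth}
\|f\|_{t_+}^2\leq Ce^{C\epsilon_*w}\|f\|_{t_-}^2\qquad(f\in F).
\end{equation}

Let $\widehat F$ be the span of the $G$-translates of $F$. It is a finite-dimensional space of harmonic functions of polynomial growth. Consider the eigenvalues of the form $\|\cdot\|_{t_-}^2$ relative to $\|\cdot\|_{t_+}^2$ on $\widehat F$. They can be computed separately on the isotypic components $\widehat F^\chi$. For large $w$, each $I_i$ contains $\log\sqrt t$ for at least $w$ of the times $t=2^{-j}t_+$, $0\leq j<J$. Multiply the first inequality of \eqref{det} over all these $J$ times, and use \eqref{chargap}.
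\begin{itemize}
\item If $\chi\notin\{\chi_{l+2},\dots,\chi_{k+1}\}$, then $\mu_1^\chi\geq c_*$ on at least one $I_i$. Hence every eigenvalue on $\widehat F^\chi$ is at most $(1-c_*)^w$.
\item For each of the remaining $k-l$ characters, apply \eqref{det} to two-dimensional subspaces. The product of the two largest eigenvalues is at most $(1-c_*)^w$, so the second is at most $(1-c_*)^{w/2}$.
\end{itemize}
Thus at most $k-l$ eigenvalues exceed $(1-c_*)^{w/2}$. Since $\dim F=k-l+1$, some nonzero $f\in F$ satisfies
\[
\|f\|_{t_-}^2\leq e^{-c_*w/2}\|f\|_{t_+}^2 .
\]
This contradicts \eqref{slowgrowth} if $C\epsilon_*\leq c_*/4$ and $w$ is large. The claim follows, with $\epsilon_*$ independent of $\delta$.

Finally, replace $g$ by $R^{-2}g$ for a large $R$. Assertions (1) and (2) are scale invariant, and the claim becomes assertion (3). This proves Theorem~\ref{sharp}. \qed

\end{document}
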